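\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P^1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Full automorphism groups of curves via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magaard, Shaska, Shpectorov and V\"olklein characterized, in terms of generating systems, the finite groups
that are the full automorphism group of a non-exceptional curve of given genus $g\ge2$. We give a short proof
of their theorem. It uses no moduli spaces, no Teichm\"uller theory and no list of non-maximal signatures.
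Their place is taken by a residue identity involving the derivations of the field $\bC$.
\end{abstract}

\maketitle

\section{Introduction}

Since Hurwitz it has been known how to produce a curve with an action of a finite group $H$ from a suitable
system of generators of $H$. It is harder to decide whether the curve can be chosen to have no further
automorphisms. Magaard, Shaska, Shpectorov and V\"olklein \cite[Theorem 5.3]{MSSV} gave a necessary and
sufficient condition, valid unless the quotient is a sphere with three branch points. They used it to extract
the {\bf full automorphism groups} from Breuer's lists \cite{Br}.

We reprove their criterion (Theorem \ref{main} below), including its refinement for a prescribed signature or
ramification type. The curve $X$ is built as a cover of the line with algebraically independent branch points.
Every derivation of $\bC$ gives a linear form on the quadratic differentials of $X$, and the residue theorem
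shows that this form is invariant under $\Aut(X)$ (Lemma \ref{residue}). There are enough of these forms to
force $\Aut(X)$ to fix every $H$-invariant quadratic differential (Lemma \ref{good}). Apart from four small
cases, the quotients of such differentials generate the function field of $X/H$, and so $\Aut(X)=H$. In the
four small cases the differentials still determine a function $t$, and $\Aut(X)$ is the deck group of $t$.

Part 1 describes the earlier proofs and the origin of the ideas used here. Part 2 contains the proof, in
sections 2--5. It needs only textbook facts on compact Riemann surfaces, chiefly Riemann's existence theorem,
Riemann--Hurwitz, Riemann--Roch and the residue theorem. Section 6 is a supplement on generic curves. We do not
reprove the classification of inclusions between triangle groups or the tables of \cite{MSSV}; the criterion
involves neither.

\medskip
\noindent{\bf Notation:} Curves are connected compact Riemann surfaces, and $\bC(X)$ is the field of
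meromorphic functions on $X$. In a group, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.

\part{Survey of earlier work}

\subsection{Proofs by comparison of dimensions}
Greenberg \cite{Gr} and Singerman \cite{Si} studied when all Fuchsian groups of a given signature lie in
larger ones. This reduces to finding the inclusions for which the two Teichm\"uller spaces have equal
dimension, and Singerman listed them. Ries \cite{Ri} and Bujalance, Cirre and Conder \cite{BCC} derived
conditions for a finite group action to extend. The proof in \cite{MSSV} works instead with Hurwitz spaces and
their finite morphisms to moduli spaces, and finds the inclusions of equal dimension by a case analysis
\cite[Lemma 4.1]{MSSV}. So both routes need a parameter space for curves, its dimension, and a classification of
the possible covers $X/H\to X/\Aut(X)$. The proof below needs none of the three.

Jones \cite{Jo} gave a short proof of Greenberg's theorem that every finite group is the full automorphism
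group of some curve. There the genus is not prescribed, and Singerman's list is among the inputs.

\subsection{Sources of the ideas used here}
That the automorphisms of a generic member of a family preserve its Kodaira--Spencer classes is a standard
principle; see \cite{FP} for deformation arguments applied to automorphisms of covers in higher dimension. The
linear form in Lemma \ref{residue} is, up to sign, the Kodaira--Spencer class of a derivation of the ground
field (cf.\ \cite{Bu}). Its expression by residues at ramification points is of the kind found in Rauch's
variational formulas \cite{Ra}. We define the form by that expression and prove its invariance directly, so no
deformation theory is needed.

The projective embedding by quadratic differentials, and its failure for $2h+s\le4$, are familiar in
Teichm\"uller theory (cf.\ \cite{EK}). The auxiliary cover, the generators and the normalizer argument of
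section 4 are those of \cite[section 5]{MSSV}; we include their proofs. The counting step in that section is
borrowed from Mal'cev's proof that finitely generated residually finite groups are Hopfian.

\part{Proof of the criterion}

\section{Generating systems and $H$-covers}\label{covers}

Let $H$ be a finite group. A {\bf genus $g$ generating system} of $H$, of {\bf shape} $(h,s)$, is a tuple
$\al_1,\be_1,\dots,\al_h,\be_h,\ga_1,\dots,\ga_s$ of generators of $H$, with all $\ga_j\ne1$, such that
\begin{equation}\label{rel}
[\al_1,\be_1]\cdots[\al_h,\be_h]\ \ga_1\cdots\ga_s\ =\ 1
\end{equation}
and
\begin{equation}\label{RH}
\frac{2(g-1)}{|H|}\ =\ 2(h-1)+\sum_{j=1}^s\Big(1-\frac1{\ord(\ga_j)}\Big).
\end{equation}
We always assume $g\ge2$. Then $2h+s\ge3$, so either $2h+s\ge5$, or $(h,s)=(0,3)$, or $(h,s)$ is one of the
four {\bf special shapes} $(2,0)$, $(1,2)$, $(1,1)$, $(0,4)$.

A {\bf pair} $(Y,Q)$ of shape $(h,s)$ is a curve $Y$ of genus $h$ with a subset $Q=\{q_1,\dots,q_s\}$ of $s$
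points. An {\bf $H$-cover} of $(Y,Q)$ is a Galois cover $\pi:X\to Y$ with group $H$, branched exactly over $Q$,
where $X$ is a curve of genus $\ge2$. The group $\pi_1(Y\setminus Q)$ has a presentation with the single
relation \eqref{rel}, in which $\ga_j$ is a positive loop around $q_j$. By Riemann's existence theorem and
Riemann--Hurwitz, a genus $g$ generating system therefore gives an $H$-cover of genus $g$ of any pair of its
shape, and every $H$-cover arises in this way.

Let $V(X)$ be the space of holomorphic quadratic differentials on $X$. Let $V(Y,Q)$ be the space of
meromorphic quadratic differentials on $Y$ whose poles are simple and lie in $Q$. If $\pi$ has ramification
index $e$ at $p$, then $\ord_p\pi^*\eta=e\,(\ord_{\pi(p)}\eta+2)-2$. Hence
\begin{equation}\label{inv}
V(X)^H\ =\ \pi^*V(Y,Q).
\end{equation}

\section{Derivations and residues}

A derivation of $\bC$ is an additive map $\partial:\bC\to\bC$ with $\partial(ab)=a\,\partial b+b\,\partial a$.
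Its values on numbers that are algebraically independent over $\bQ$ can be prescribed at will. Indeed, such
numbers belong to a transcendence basis, and in characteristic $0$ derivations extend to algebraic extensions.

\begin{Lemma}\label{residue}
Let $X$ be a curve, $\partial$ a derivation of $\bC$, and $\omega\in V(X)$. Then the finite sum
\[
\lambda_\partial(\omega)\ =\ \sum_{p\in X,\ f(p)\ne\infty}\partial\big(f(p)\big)\ \res_p\frac{\omega}{df}
\]
is the same for all non-constant $f\in\bC(X)$. In particular,
$\lambda_\partial(\tau^*\omega)=\lambda_\partial(\omega)$ for all $\tau\in\Aut(X)$.
\end{Lemma}

\begin{proof}
For each $p\in X$ choose a local coordinate $z$ centered at $p$, so that $\bC(X)\subset\bC((z))$. Let
$\partial_p$ be the derivation of $\bC((z))$ that applies $\partial$ to each coefficient of a formal Laurent
series. If $f$ has a pole at $p$, then $\partial_pf$ has larger order than $df$. Otherwise
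$\partial_pf-\partial(f(p))$ has larger order than $df$. So the sum in the Lemma equals
\[
\sum_{p\in X}\res_p\Big(\frac{\partial_pf}{df}\ \omega\Big).
\]
Let $u$ be another non-constant function, and $F$ an irreducible polynomial with $F(f,u)=0$. Let
$F_0,F_1,F_2\in\bC(X)$ be the values at $(f,u)$ of the polynomial obtained by applying $\partial$ to the
coefficients of $F$, and of the two partial derivatives of $F$. Then $F_1\ne0$. Applying $\partial_p$ and $d$ to
$F(f,u)=0$ gives
\[
F_0+F_1\,\partial_pf+F_2\,\partial_pu=0,\qquad F_1\,df+F_2\,du=0.
\]
Therefore
\[
\frac{\partial_pu}{du}\ \omega\ -\ \frac{\partial_pf}{df}\ \omega\ =\ \frac{F_0\ \omega}{F_1\,df}.
\]
The right side is a meromorphic $1$-form on $X$ that does not depend on $p$. Its residues add up to $0$, which
proves the first claim. For the second, compute $\lambda_\partial(\omega)$ with $f$ and
$\lambda_\partial(\tau^*\omega)$ with $f\circ\tau$.
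\end{proof}

Call a pair $(Y,Q)$ {\bf good} if, for every finite group $H$ and every $H$-cover $X$ of $(Y,Q)$, the group
$\Aut(X)$ fixes each element of $V(X)^H$.

\begin{Lemma}\label{good}
There is a good pair of every shape $(h,s)$.
\end{Lemma}

\begin{proof}
Choose $b_1,\dots,b_{4h+s}\in\bC$ algebraically independent over $\bQ$. Let $f:Y\to\bP$ be the cover of degree
$h+1$, branched over $b_1,\dots,b_{4h}$, whose monodromy consists of the transpositions $(1,2),\dots,(1,h+1)$,
each taken four times in a row. (For $h=0$ it is the identity of $\bP$.) Then $Y$ has genus $h$ by
Riemann--Hurwitz. For $i\le 4h$ let $y_i$ be the ramification point over $b_i$. These points are the zeros of
$df$, and they are simple zeros. For $i>4h$ let $y_i$ be any point over $b_i$, and put $Q=\{y_i: i>4h\}$.

Let $\pi:X\to Y$ be an $H$-cover of $(Y,Q)$, let $G$ be the finite group $\Aut(X)$, and let $\omega\in V(X)^H$.
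By \eqref{inv},
\[
\omega-\frac1{|G|}\sum_{\tau\in G}\tau^*\omega\ =\ \pi^*\eta\qquad\text{with }\eta\in V(Y,Q).
\]
We must show $\eta=0$. The $1$-form $\eta/df$ has at most simple poles, all among the $y_i$. By Lemma
\ref{residue}, every $\lambda_\partial$ vanishes on the left side. Computing it on the right side with the
function $f\circ\pi$, we get
\[
0\ =\ \lambda_\partial(\pi^*\eta)\ =\ |H|\ \sum_{i=1}^{4h+s}\partial(b_i)\ \res_{y_i}\frac{\eta}{df}.
\]
The $\partial(b_i)$ are arbitrary, so all these residues vanish and $\eta/df$ is holomorphic. Hence $\eta$ has
no poles and vanishes at $y_1,\dots,y_{4h}$. But the divisor of a non-zero quadratic differential on $Y$ has
degree $4h-4$. Thus $\eta=0$.
\end{proof}

\section{The special shapes}

For the shapes $(2,0)$, $(1,2)$, $(1,1)$, $(0,4)$ put $k=6,4,3,3$, respectively. Let
\[
\Sigma\ =\ \langle\,\s_1,\dots,\s_k,\s_\infty\ \mid\ \s_1^2=\dots=\s_k^2=\s_1\cdots\s_k\s_\infty=1\,\rangle,
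\]
with the further relation $\s_\infty=1$ if $k=6$. For the first three shapes, let $\Pi$ be the subgroup of
index $2$ formed by the words of even length in $\s_1,\dots,\s_k$, and let $T=\{\s_2\}$. For $(0,4)$, let $\Pi$
be the normal closure of $\s_\infty$, so that $\Sigma/\Pi$ is a Klein $4$-group, and let
$T=\{\s_1,\s_2,\s_3\}$. In each case $T$ represents the non-trivial cosets of $\Pi$.

Write $\s_{ij\cdots}$ for $\s_i\s_j\cdots$, and consider the following elements of $\Pi$:
\[
\begin{array}{lllll}
(2,0):\quad&\al_1=\s_{21},&\be_1=\s_{23},&\al_2=\s_{54},&\be_2=\s_{56};\\[2pt]
(1,2):&\al_1=\s_{21},&\be_1=\s_{23},&\ga_1=\s_\infty^{\s_4},&\ga_2=\s_\infty;\\[2pt]
(1,1):&\al_1=\s_{21},&\be_1=\s_{23},&\ga_1=\s_\infty^2;&\\[2pt]
(0,4):&\ga_1=\s_\infty,&\ga_2=\s_\infty^{\s_1},&\ga_3=\s_\infty^{\s_2},&\ga_4=\s_\infty^{\s_3}.
\end{array}
\]

\begin{Lemma}\label{words}
These elements generate $\Pi$ and satisfy \eqref{rel}. Conjugation by the elements of $T$ acts on them by the
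following substitutions, for the four shapes in turn, where $w=\al_2\be_2\al_1^{-1}\be_1^{-1}$:
\begin{align}
(\al_1,\be_1,\al_2,\be_2)&\mapsto\big(\al_1^{-1},\ \be_1^{-1},\ (\al_2^{-1})^w,\ (\be_2^{-1})^w\big),
\label{s20}\\
(\al_1,\be_1,\ga_1,\ga_2)&\mapsto\big(\al_1^{-1},\ \be_1^{-1},\ \ga_2^{\al_1^{-1}\be_1^{-1}},\
\ga_1^{\be_1^{-1}\al_1^{-1}}\big),\label{s12}\\
(\al_1,\be_1)&\mapsto\big(\al_1^{-1},\ \be_1^{-1}\big),\label{s11}\\
(\ga_1,\ga_2,\ga_3,\ga_4)&\mapsto\big(\ga_2,\ga_1,\ga_4^{\ga_1},\ga_3^{\ga_2^{-1}}\big),\quad
\big(\ga_3,\ga_4,\ga_1,\ga_2\big),\quad\big(\ga_4,\ga_3^{\ga_4},\ga_2^{\ga_1^{-1}},\ga_1\big).\label{s04}
\end{align}
\end{Lemma}

\begin{proof}
For the first three shapes, $\Pi$ is generated by the $\s_{2i}$ with $1\le i\le k$, the element $\s_2$ inverts
$\al_1$ and $\be_1$, and $[\al_1,\be_1]=\s_{123}^2$. This settles $(1,1)$, where $\ga_1=\s_{123}^{-2}$. For
$(2,0)$, note in addition that $[\al_2,\be_2]=\s_{456}^2=\s_{123}^{-2}$, that $\s_5$ inverts $\al_2$ and
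$\be_2$, and that $\s_{52}=w$. For $(1,2)$, note that $\ga_1\ga_2=\s_{3214}\s_{4321}=\s_{123}^{-2}$, that
$\s_4$ interchanges $\ga_1$ and $\ga_2$, and that
$\s_{42}=\ga_2\al_1^{-1}\be_1^{-1}=\ga_1^{-1}\be_1^{-1}\al_1^{-1}$.

For $(0,4)$ we have $(\ga_1,\dots,\ga_4)=(\s_{321},\s_{132},\s_{23212},\s_{213})$, with product $1$. The
involution $\s_i$ interchanges $\ga_1$ and $\ga_{i+1}$, and $\s_2$ also interchanges $\ga_2$ and $\ga_4$.
Further,
\[
\begin{array}{ll}
\ga_3^{\s_1}=\s_{1232121}=\ga_4^{\ga_1},\qquad&\ga_4^{\s_1}=\s_{12131}=\ga_3^{\ga_2^{-1}},\\[3pt]
\ga_2^{\s_3}=\s_{31323}=\ga_3^{\ga_4},&\ga_3^{\s_3}=\s_{3232123}=\ga_2^{\ga_1^{-1}}.
\end{array}
\]
This gives \eqref{s04}. It also shows that $\langle\ga_1,\dots,\ga_4\rangle$ is normal in $\Sigma$, hence equal
to $\Pi$.
\end{proof}

Now let $(Y,Q)$ be any pair of special shape. We choose a Galois cover $t:Y\to\bP$ as follows. For $(2,0)$ it
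is the hyperelliptic map, taken unramified over $\infty$. For $(1,2)$ and $(1,1)$ it is a function with polar
divisor $q_1+q_2$ and $2q_1$, respectively. For $(0,4)$ it is the quotient by the Klein $4$-group of M\"obius
transformations inducing the double transpositions of $Q$, with $Q$ sent to $\infty$. By Riemann--Hurwitz, $t$
has exactly $k$ finite branch points $a_1,\dots,a_k$, and all points over them have ramification index $2$.
Moreover $Y\setminus Q=t^{-1}(B)$, where $B=\bC$ if $s>0$ and $B=\bP$ if $s=0$.

View $\Sigma$ as the quotient of $\pi_1(B\setminus\{a_1,\dots,a_k\})$ obtained by killing the squares of the
standard loops $\s_i$ around the $a_i$. Then $\s_\infty$ is a loop around $\infty$, and the cover $t$
corresponds to the subgroup $\Pi$. Filling in the points of $Y$ over the $a_i$ kills exactly the conjugates of
those squares, so
\[
\Pi\ =\ \pi_1(Y\setminus Q).
\]
If $s>0$, the points of $Q$ correspond to the cosets of $\langle\s_\infty\rangle\Pi$ in $\Sigma$. A positive
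loop around the point belonging to the coset of $x$ is $(\s_\infty^{m})^x$, where $m$ is the ramification index
of $t$ over $\infty$. So the $\ga_j$ listed above are positive loops around the points of $Q$, one for each.

An $H$-cover $X$ of $(Y,Q)$ of genus $g$ is given by a surjection $\theta:\Pi\to H$. By what we have just seen,
the images under $\theta$ of the listed elements form a genus $g$ generating system. We say it is
{\bf attached} to the cover. We regard $t$ also as a function on $X$.

\begin{Lemma}\label{deck}
Let $(Y,Q)$ be a pair of special shape.

(i) Every genus $g$ generating system of $H$ of that shape is attached to an $H$-cover of $(Y,Q)$.

(ii) For an $H$-cover $X$ of $(Y,Q)$, the group $\{\tau\in\Aut(X):t\circ\tau=t\}$ is larger than $H$ if and
only if some automorphism of $H$ acts on the attached system by a substitution listed for that shape in Lemma
\ref{words}.
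\end{Lemma}

\begin{proof}
(i) By Lemma \ref{words}, evaluation at the listed elements is an injection from $\Hom(\Pi,H)$ to the set of
solutions of \eqref{rel} in $H$. These finite sets have the same size, since $\Pi=\pi_1(Y\setminus Q)$ has a
presentation with the single relation \eqref{rel}. So the injection is onto.

(ii) Let $K=\ker\theta$. The group in question is the deck group $N_\Sigma(K)/K$ of $t:X\to\bP$. It is larger
than $H=\Pi/K$ if and only if some $\s\in T$ normalizes $K$. This means that conjugation by $\s$ descends to an
automorphism of $H$. Now apply Lemma \ref{words}.
\end{proof}

\section{The criterion}

\begin{Theorem}\label{aut}
Let $X$ be an $H$-cover of a good pair $(Y,Q)$ of shape $(h,s)$. If $2h+s\ge5$, then $\Aut(X)=H$. If the shape
is special, then every automorphism of $X$ fixes $t$.
\end{Theorem}

\begin{proof}
Let $\tau\in\Aut(X)$. It fixes each element of $V(X)^H=\pi^*V(Y,Q)$, hence each quotient of two of them.

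\smallskip\noindent{\bf Case 1:} $2h+s\ge5$. Let $K_Y$ be a canonical divisor. Then $2K_Y+Q$ has degree
$4h-4+s\ge2h+1$. By Riemann--Roch, every divisor of degree $\ge 2h+1$ on $Y$ is very ample
\cite[Corollary IV.3.2]{Ha}. So the quotients of elements of $V(Y,Q)$ generate $\bC(Y)$. Thus $\tau$ fixes
$\bC(Y)$ elementwise, that is, $\tau\in H$.

\smallskip
For the special shapes, consider the $H$-invariant quadratic differential
\[
\omega\ =\ \frac{(dt)^2}{(t-a_1)\cdots(t-a_k)}
\]
on $X$. It has order $0$ wherever $t$ is finite. At a pole of $t$ of order $e$ it has order $(k-2)e-2$, and
$t\omega$ has order $(k-3)e-2$. Here $e\ge2$ unless $k=6$, because $\pi$ is branched over $Q$. In particular
$\omega\in V(X)^H$.

\smallskip\noindent{\bf Case 2:} $k=6$ or $4$. Then also $t\omega\in V(X)^H$, so $\tau$ fixes
$t=t\omega/\omega$.

\smallskip\noindent{\bf Case 3:} $k=3$. Since $g\ge2$, the differential $\omega$ has a zero $p$. Then $\tau(p)$
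is a zero too, so both $t$ and $t\circ\tau$ have a pole at $p$. After adding a constant to $t$ we have
$a_1+a_2+a_3=0$. Let $\wp$ be the Weierstrass function with $(\wp')^2=4\prod(\wp-a_i)$. It maps a punctured
neighborhood of $0$ onto one of $\infty$ as an unbranched cover. So on a small open sector with vertex $p$ we
can write $t=\wp(v_1)$ and $t\circ\tau=\wp(v_2)$, where $v_1,v_2$ are holomorphic and tend to $0$ at $p$. Then
\[
4\,(dv_1)^2\ =\ \omega\ =\ \tau^*\omega\ =\ 4\,(dv_2)^2,
\]
so $v_2=\pm v_1$. As $\wp$ is even, $t\circ\tau=t$ on the sector, and hence on $X$.
\end{proof}

As in \cite{MSSV}, a curve $X$ of genus $\ge2$ is {\bf exceptional} if $X\to X/\Aut(X)$ is a cover of a pair
of shape $(0,3)$.

\begin{Theorem}[{\cite[Theorem 5.3]{MSSV}}]\label{main}
Let $g\ge2$ and let $H$ be a finite group. There is a non-exceptional curve $X$ of genus $g$ with
$\Aut(X)\cong H$ if and only if $H$ has a genus $g$ generating system, of shape $(h,s)\ne(0,3)$, with the
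following properties.
\begin{enumerate}
\item[(a)] If the shape is $(2,0)$ or $(1,2)$, then no automorphism of $H$ acts on the system by \eqref{s20} or
\eqref{s12}, respectively.
\item[(b)] If the shape is $(1,1)$ or $(0,4)$, then no automorphism of $H$ acts on the system by \eqref{s11} or
by one of the three substitutions \eqref{s04}, respectively.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose $H=\Aut(X)$ with $X$ non-exceptional of genus $g$. Then $X\to X/H$ is an $H$-cover of a pair of shape
$(h,s)\ne(0,3)$, so $H$ has a genus $g$ generating system of that shape. If the shape is special, take a system
attached to the cover. It satisfies (a) and (b) by Lemma \ref{deck}(ii).

Conversely, suppose such a system is given. By Lemma \ref{good} there is a good pair $(Y,Q)$ of its shape. If
$2h+s\ge5$, the system gives an $H$-cover $X$ of $(Y,Q)$ as in section \ref{covers}, and $\Aut(X)=H$ by Theorem
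\ref{aut}. Otherwise the shape is special, and the system is attached to an $H$-cover $X$ of $(Y,Q)$ by Lemma
\ref{deck}(i). Then $\Aut(X)$ fixes $t$ by Theorem \ref{aut}, and so $\Aut(X)=H$ by (a), (b) and Lemma
\ref{deck}(ii). In both cases $X$ has genus $g$ by \eqref{RH}, and it is non-exceptional because
$(h,s)\ne(0,3)$.
\end{proof}

\begin{Remark}
In both directions of the proof, $\ga_j$ is the image of a positive loop around a branch point, that is, a
distinguished inertia generator there. So the Theorem remains true if the orders or the conjugacy classes of
these elements are prescribed on both sides. This is the refinement by signature or ramification type in
\cite[Remark 5.4]{MSSV}.
\end{Remark}

\section{Generic curves}

The proof of the criterion is complete. We add that the same lemmas give the bounds on $n=[\Aut(X):H]$ for
generic curves in \cite[Theorem 5.1]{MSSV}. Here a pair is {\bf generic} if it defines a generic point over
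$\overline\bQ$ of the moduli space $\mathcal M_{h,s}$ of pairs. In this section only, we use that
$\mathcal M_{h,s}$ is irreducible of dimension $3h-3+s$. By Riemann--Roch this number is also $\dim V(Y,Q)$.

\begin{Theorem}
Let $X$ be an $H$-cover of a generic pair of shape $(h,s)$. If $2h+s\ge5$, then $n=1$. If the shape is special,
then $H$ is normal in $\Aut(X)$, with $n\le2$ for $h>0$ and $n\le4$ for $h=0$. If the shape is $(0,3)$, then
$n\le24$.
\end{Theorem}

\begin{proof}
Let $(Y,Q)$ be the pair of shape $(h,s)$ built in Lemma \ref{good}, and $\pi:X'\to Y$ an $H$-cover of it.
Suppose the pair is defined over an algebraically closed field $L\subset\bC$. For non-constant $u\in L(Y)$, the
finite critical values of $u\circ\pi$ lie in $L$. So by Lemma \ref{residue}, the form $\lambda_\partial$ on
$V(X')$ depends only on $\partial|_L$, and does so $\bC$-linearly. The proof of Lemma \ref{good} shows that the
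forms $\lambda_\partial\circ\pi^*$ span the dual of $V(Y,Q)$. Hence $L$ has transcendence degree at least
$3h-3+s$, and $(Y,Q)$ is generic. All generic pairs of this shape are conjugate under $\Aut(\bC)$, and goodness is
preserved by conjugation, so they are all good. The first two claims now follow from Theorem \ref{aut}, since
for special shapes it gives $\Aut(X)=N_\Sigma(K)/K$.

For the shape $(0,3)$ we have $V(X)^{\Aut(X)}\subset V(X)^H=0$, so the quotient by $\Aut(X)$ has shape $(0,3)$
as well. Let $c_1\le c_2\le c_3$ be its ramification indices and $\mu=1-\sum1/c_i>0$. The indices for $H$ are at
most $c_3$, so \eqref{RH} gives $n\mu\le1-3/c_3$. If $c_3\le6$, Hurwitz's inequality $\mu\ge1/42$ gives
$n\le21$. If $c_3\ge7$, then $\mu\ge1/6-1/c_3$ gives $n\le6(c_3-3)/(c_3-6)\le24$.
\end{proof}

\end{document}
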